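# Closure under Unknown Information for Asynchronous Choreographic Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbanera, Lanese and Tuosto characterised the global languages whose projections are correct under synchronous communication, and left the asynchronous case open. We give a closure property that characterises correctness over every network in a broad class. The class includes rendezvous, bounded and unbounded FIFO channels, mailboxes and unordered channels. The languages need not be regular, and their choices need not be made by a single sender. For the standard networks we also characterise when every execution can be completed. For choreography automata with a weak commutation property, correctness is coNP-complete over each network recognisable in polynomial time. This extends to mixed choice an upper bound previously known for asynchronous protocols with sender-driven choice.

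## 1. Introduction

A choreography describes a message-passing system twice. Its *global* view lists the admissible sequences of interactions, and its *local* views, obtained by projection, tell each participant what to do. The basic question is whether participants that obey their local views jointly obey the global one.

Barbanera, Lanese and Tuosto [BLT23] study this question for prefix-closed languages of interactions. Their main theorem says that, for synchronous communication and up to a continuity assumption, the answer is positive exactly when the language is *closed under unknown information* (CUI). They ask how to extend CUI to asynchronous communication.

CUI itself does not suffice. Consider the prefixes of
$$A{\to}B{:}m\cdot B{\to}A{:}n \qquad\text{and}\qquad B{\to}A{:}n\cdot A{\to}B{:}m .$$
This language is CUI. With buffered channels, however, both participants may send before they receive, and neither word allows this.

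Later work gives exact conditions, checkable in coNP, when each choice is made by a single sender [LSWZ25, LW26]. These conditions forbid a participant to choose between sending and receiving. Procedures for more liberal choices analyse the projected system in polynomial or exponential space [Loh03, DLU25b].

We remove the restriction to sender-driven choice and keep the coNP bound. The main observation is that only the *first* action of each participant matters. If the specification can always make one step compatible with these first actions, then it accounts for whole executions, however many messages are in transit.

**Contributions & structure.** Section 2 recalls choreographic languages and defines networks by three axioms.

Section 3 introduces CUI over a network and characterises correctness for every global language and every network (Theorem 3.7). On concurrency-closed languages, the synchronous instance is the original CUI. The FIFO instance is a condition on interaction words alone (Theorem 3.13).

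Section 4 characterises *safety*, the possibility of completing every execution. It covers the five architectures studied in [LW26], as well as bounded point-to-point channels and rendezvous.

Section 5 proves that correctness is coNP-complete for a class of automata containing both the sender-driven and the concurrency-closed ones (Theorem 5.2). Over FIFO channels, the problem is polynomial for any fixed number of participants.

Section 6 discusses related work and Section 7 concludes.

## 2. Formal Choreographic Languages over Networks

We start with the notions of [BLT23]. An *interaction* $\alpha=A{\to}B{:}m$, with $A\neq B$, has two *actions*: the output $\alpha^!=AB!m$, with subject $A$, and the input $\alpha^?=AB?m$, with subject $B$. The subjects of $\alpha$ are its two participants. Interactions with no common participant are *independent*.

A *g-language* is a nonempty prefix-closed set $L$ of finite or infinite interaction words that involves finitely many participants. **Words are finite unless we say otherwise**, and $\preceq$ is the prefix order.

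For a word $x$ of interactions and actions, the *projection* $x{\downarrow}_A$ lists the actions with subject $A$ contained in $x$. Participant $A$ is *idle* in $x$ if $x{\downarrow}_A=\varepsilon$, and *active* otherwise. We write
$$x\sqsubseteq y \ \text{ if } x{\downarrow}_A\preceq y{\downarrow}_A \text{ for all } A, \qquad x\approx y \ \text{ if } x{\downarrow}_A=y{\downarrow}_A \text{ for all } A.$$

A *system* $S$ assigns to each participant $A$ a prefix-closed language $S(A)$ of actions with subject $A$. Its synchronous semantics $[\![S]\!]$ consists of the finite or infinite interaction words $w$ with $w{\downarrow}_A\in S(A)$ for all $A$. The system $L{\downarrow}$ assigns $L{\downarrow}_A$ to $A$. Every finite word of $L{\downarrow}_A$ is the projection of a finite word of $L$.

We call $L$ an *sc-language* if it has no infinite word, or if it contains every infinite word whose finite prefixes it contains. We call it *concurrency closed* if its finite words are closed under swapping adjacent independent interactions.

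**Definition 2.1 (CUI [BLT23]).** We write $\mathsf{cui}(L)$ if the following holds for each $\alpha=A{\to}B{:}m$. Whenever $w,\ w_1\alpha,\ w_2\alpha\in L$ satisfy $w{\downarrow}_A=w_1{\downarrow}_A$ and $w{\downarrow}_B=w_2{\downarrow}_B$, we have $w\alpha\in L$.

**Theorem 2.2 ([BLT23]).** *If $[\![L{\downarrow}]\!]\subseteq L$ then $\mathsf{cui}(L)$. The converse holds for sc-languages.*

Applying this theorem to the finite words of $L$ shows that CUI languages are concurrency closed.

To model other forms of communication, fix a set of interactions, called *handshakes*, that are executed atomically. The *events* are the handshakes and the actions of all other interactions. Put $\hat\alpha=\alpha$ for a handshake and $\hat\alpha=\alpha^!\alpha^?$ otherwise, and extend this map to words.

**Definition 2.3 (Transmissions).** In an interaction word, the *transmission named* $(\alpha,k)$ is the $k$-th occurrence of $\alpha$. In an event word, it consists of the events containing the $k$-th $\alpha^!$ and the $k$-th $\alpha^?$, as far as these exist.

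The name of the transmission containing an action of $A$ can be read off the projection on $A$. This gives the following.

**Fact 2.4 (Alignment).** *Let $x\sqsubseteq v$. Actions at the same position of $x{\downarrow}_A$ and $v{\downarrow}_A$ belong to transmissions with the same name. Hence erasing the same set of names from $x$ and $v$ preserves $x\sqsubseteq v$.*

**Definition 2.5 (Network).** A *network* is a nonempty prefix-closed set $N$ of event words such that:

- **(N1)** no word of $N$ contains more occurrences of $\alpha^?$ than of $\alpha^!$;
- **(N2)** $\hat w x\in N$ for each interaction word $w$ and each $x\in N$;
- **(N3)** erasing any set of transmissions from a word of $N$ gives a word of $N$.

**Example 2.6 (Buffer networks).** Assign each interaction that is not a handshake to a buffer. Each buffer is a queue or a bag, with a capacity in $\{1,2,\dots,\infty\}$. The event $\alpha^!$ adds a copy of $\alpha$ to its buffer, which must not be full. The event $\alpha^?$ removes the oldest copy of $\alpha$, which in a queue must be at the head. Handshakes do not touch the buffers.

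The event words executable from empty buffers form a network. Axioms (N1) and (N2) are immediate. For (N3), the $k$-th $\alpha^?$ removes the copy added by the $k$-th $\alpha^!$, and deleting that copy throughout a run disables no other event.

The network $\mathsf{Sync}$ has only handshakes. The following networks have no handshakes and unbounded buffers.

| Network | Buffers |
|---|---|
| $\mathsf{Fifo}$ | one queue per ordered pair of participants |
| $\mathsf{Senderbox}$ | one queue per sender |
| $\mathsf{Mailbox}$ | one queue per receiver |
| $\mathsf{Monobox}$ | a single queue |
| $\mathsf{Bag}$ | a single bag |

## 3. Correctness and Completeness

An asynchronous execution may have messages in transit, so it need not correspond to an interaction word. We require that a single word of the specification accounts for what all participants have done so far.

**Definition 3.1 (Correctness).** An *execution* of $S$ over $N$ is a word $x\in N$ with $x{\downarrow}_A\in S(A)$ for all $A$. The system $S$ is *correct over $N$* with respect to $L$ if each execution $x$ satisfies $x\sqsubseteq w$ for some $w\in L$. It is *complete* if $\hat w$ is an execution for each $w\in L$.

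By (N2), $L{\downarrow}$ is complete. Its executions are executions of every complete system. Hence a correct and complete system exists if and only if $L{\downarrow}$ is correct.

For $w\in L$, a *continuation of $w$* is a word $x\in N$ such that $(wx){\downarrow}_A\in L{\downarrow}_A$ for all $A$. It is *covered* if $x\sqsubseteq v$ for some $v$ with $wv\in L$. The *front* of a word maps each active participant to its first action.

**Definition 3.2 (Opening).** An interaction word $u\alpha$ *opens* $x$ if:

1. all participants of $u$ are idle in $x$;
2. some participant of $\alpha$ is active in $x$;
3. each participant $A$ of $\alpha$ that is active in $x$ has $\alpha{\downarrow}_A$ as its first action in $x$.

This depends on $x$ only through its front.

**Fact 3.3.** *Let $x\neq\varepsilon$, and suppose each participant active in $x$ has the same first action in $x$ and in the interaction word $v$. Then the shortest prefix of $v$ that involves such a participant opens $x$. This applies in particular when $x\sqsubseteq v$.*

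**Definition 3.4 (CUI over a network).** A *test* is a tuple $(w,v,x,e)$, where $e$ is an event, such that
$$wv\in L,\qquad x\sqsubseteq v,\qquad xe\in N,\qquad\text{some subject of } e \text{ is idle in } x.$$
It is *legal* if $(wxe){\downarrow}_A\in L{\downarrow}_A$ for each subject $A$ of $e$. Equivalently, $xe$ is a continuation of $w$.

We write $\mathsf{cui}_N(L)$ if, for each legal test, there is $wu\alpha\in L$ such that $u\alpha$ opens $xe$.

In a legal test, the participants follow one word $wv$ for a while. Then a participant that has not moved since $w$ takes a step justified by some other word. The specification only has to offer one step compatible with the resulting front.

The characterisation is simplest for the following languages.

**Definition 3.5 (Weak concurrency closure).** $L$ is *weakly concurrency closed* (wcc) if $w\alpha\in L$ and $wu\alpha v\in L$ imply $w\alpha uv\in L$, whenever $\alpha$ is independent of all interactions in $u$.

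Concurrency-closed languages, and so all CUI languages, are wcc. A language is also wcc if any two interactions enabled after the same word share a participant, because then $u$ must be empty. This includes all languages with at most three participants. It also includes the *sender-driven* languages, where interactions enabled after the same word have the same sender.

**Lemma 3.6.** *Let $L$ be wcc, and let $w,z\in L$ with $w\sqsubseteq z$. Then there is $wv\in L$ with $wv\approx z$.*

*Proof.* We use induction on $|w|$. For $w=\varepsilon$ take $v=z$. For $w=w_0\alpha$, induction gives $w_0v_0\in L$ with $w_0v_0\approx z$, so $\alpha\sqsubseteq v_0$. The first interaction of $v_0$ that shares a participant with $\alpha$ is therefore $\alpha$. Thus $v_0=u\alpha v_1$ with $u$ independent of $\alpha$. By wcc, $w_0\alpha uv_1\in L$, and this word has the same projections as $z$. ∎

For an arbitrary g-language $L$, let $\overline L$ be the set of finite interaction words $u$ such that $u\sqsubseteq w$ for some $w\in L$.

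**Theorem 3.7 (Characterisation of correctness).** *Let $L$ be a g-language and $N$ a network.*

1. *$\mathsf{cui}_N(L)$ holds if and only if every continuation of every $w\in L$ is covered. In particular, it implies that $L{\downarrow}$ is correct over $N$.*
2. *If $L$ is wcc, then $L{\downarrow}$ is correct over $N$ if and only if $\mathsf{cui}_N(L)$.*
3. *In all cases, $L{\downarrow}$ is correct over $N$ if and only if $\mathsf{cui}_N(\overline L)$.*

*Proof.* (1) If all continuations are covered, Fact 3.3 gives $\mathsf{cui}_N(L)$.

Conversely, assume $\mathsf{cui}_N(L)$. We show that each continuation $y$ of $w$ is covered, by induction on $|y|$ and for all $w\in L$ at once. The case $y=\varepsilon$ is trivial, so let $y=xe$. The word $x$ is a shorter continuation of $w$, hence $x\sqsubseteq v$ for some $wv\in L$.

There is a word $wu\alpha\in L$ such that $u\alpha$ opens $y$. Indeed, if some subject of $e$ is idle in $x$, then $(w,v,x,e)$ is a legal test. Otherwise $x$ is nonempty and has the same front as $y$, so Fact 3.3 applies.

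Erase the transmission $(\alpha,1)$ from $y$ and call the result $y'$. By (N3), $y'\in N$. By conditions 2 and 3 of Definition 3.2, $y'$ is shorter than $y$. For a participant $X$ there are three cases.

- $X$ is active in $y$ and occurs in $\alpha$. Then $u{\downarrow}_X=\varepsilon$ and $y{\downarrow}_X=\alpha{\downarrow}_X\cdot y'{\downarrow}_X$.
- $X$ is active in $y$ and does not occur in $\alpha$. Then $(u\alpha){\downarrow}_X=\varepsilon$ and $y{\downarrow}_X=y'{\downarrow}_X$.
- $X$ is idle in $y$. Then it is idle in $y'$.

So $(wu\alpha y'){\downarrow}_X$ equals $(wy){\downarrow}_X$ in the first two cases and $(wu\alpha){\downarrow}_X$ in the third. Hence $y'$ is a continuation of $wu\alpha$, and $y\sqsubseteq u\alpha y'$. By induction, $y'\sqsubseteq v'$ for some $wu\alpha v'\in L$. Therefore $y\sqsubseteq u\alpha v'$, as required.

Correctness is the case $w=\varepsilon$.

(2) Suppose $L{\downarrow}$ is correct, and let $x$ be a continuation of $w$. By (N2), $\hat wx$ is an execution, so $wx\sqsubseteq z$ for some $z\in L$. Lemma 3.6 gives $wv\in L$ with $wv\approx z$. Then $x\sqsubseteq v$, and (1) applies.

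(3) The g-language $\overline L$ is concurrency closed. The languages $L{\downarrow}_A$ and $\overline L{\downarrow}_A$ have the same finite words, so the two projected systems have the same executions. An execution is below a word of $L$ for $\sqsubseteq$ exactly when it is below a word of $\overline L$. Now apply (2) to $\overline L$. ∎

**Example 3.8 (A non-regular language with mixed choice).** A dispatcher receives tasks through $\beta=P{\to}D{:}t$ and forwards them through $\gamma=D{\to}W{:}t$. Let $L$ consist of the words over $\{\beta,\gamma\}$ in which no prefix has more $\gamma$'s than $\beta$'s. Let $x$ be a nonempty continuation of $w$.

If $D$ is active in $x$, let $\alpha$ be the interaction of its first action. Then $w\alpha\in L$, because $D$ sees every interaction. Also $\alpha$ opens $x$, because $P$ and $W$ each have only one kind of action. If $D$ is idle, so is $W$ by (N1). Then $\beta$ opens $x$, and $w\beta\in L$. Thus $L{\downarrow}$ is correct over every network. ⋄

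**Example 3.9 (The whole front matters).** Let $\alpha_i=A_i{\to}A_{i+1}{:}m$, with indices modulo $n\geq3$. Let $L$ consist of the words over these interactions that have no repeated letter. This language is CUI.

Over $\mathsf{Fifo}$, no word opens the execution $\alpha_1^!\cdots\alpha_n^!$, which starts a *crown* in the sense of [CMT96]. On the other hand, every execution in which some $A_i$ is idle is covered. Each $A_j$ only constrains the order of $\alpha_{j-1}$ and $\alpha_j$, and $n-1$ such constraints cannot form a cycle. So a violation may need all participants to move. ⋄

We next compare the new property with CUI and treat infinite executions.

**Proposition 3.10.** *Let $L$ be concurrency closed. Then $\mathsf{cui}_N(L)$ implies $\mathsf{cui}(L)$ for every $N$, and $\mathsf{cui}_{\mathsf{Sync}}(L)$ is equivalent to $\mathsf{cui}(L)$.*

*Proof.* For $w\in L$, the words $w_1,w_2$ of Definition 2.1 exist exactly when $\hat\alpha$ is a continuation of $w$. In that case $\mathsf{cui}_N(L)$ gives $wv\in L$ with $\alpha\sqsubseteq v$. Then $v=u\alpha v'$ with $u$ independent of $\alpha$, so $w\alpha\in L$ by concurrency and prefix closure.

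Conversely, let $\alpha$ be the first letter of a continuation of $w$ over $\mathsf{Sync}$. Then $\alpha$ opens that continuation, and $\mathsf{cui}(L)$ gives $w\alpha\in L$. ∎

An *infinite execution* of $L{\downarrow}$ is an infinite event word whose finite prefixes are in $N$ and whose projections are in the languages $L{\downarrow}_A$. A finite or infinite execution is *settled* if each of its transmissions contains both its output and its input.

**Theorem 3.11.** *Let $L$ be a concurrency-closed sc-language with $\mathsf{cui}_N(L)$. Up to $\approx$, the finite or infinite settled executions of $L{\downarrow}$ are exactly the finite or infinite words of $L$.*

*Proof.* Each $w\in L$, finite or not, gives the settled execution $\hat w$.

Let $x$ be a settled execution. For transmissions $t,t'$ of $x$, draw an edge $t\to t'$ when some participant performs its action of $t$ before its action of $t'$. A cycle would already appear in a finite prefix $x_0$ of $x$. But $x_0\sqsubseteq z$ for some $z\in L$, and by Fact 2.4 the edges arising in $x_0$ go forward in $z$. So the graph is acyclic.

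Any two transmissions that share a participant are joined by an edge. Hence no participant witnesses two edges of a shortest path, and the length of such a path is at most the number of participants. Each transmission has finitely many direct predecessors, so it has finitely many ancestors.

Enumerate the transmissions, listing before each one its ancestors not yet listed, in topological order. This yields a finite or infinite interaction word $w\approx x$. Then $w\in[\![L{\downarrow}]\!]\subseteq L$ by Proposition 3.10 and Theorem 2.2. ∎

### 3.1. FIFO Channels

For $\mathsf{Fifo}$ we can eliminate executions from the closure property. We use the propagation of blocked participants that underlies the *available messages* of [MMSZ21].

Given $v=\alpha_1\cdots\alpha_k$ and a participant $A$, put $D_0=\{A\}$. If the sender of $\alpha_i$ is in $D_{i-1}$, obtain $D_i$ by adding the receiver of $\alpha_i$. Otherwise put $D_i=D_{i-1}$ and call the occurrence $\alpha_i$ *$A$-free*. Write $\mathrm{fst}_X(v)$ for the first interaction of $v$ that involves $X$, if there is one.

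**Definition 3.12 (Asynchronous CUI).** We write $\mathsf{acui}(L)$ if the following holds. Let $wv,\ w_1\alpha\in L$, and let $A$ be a participant of $\alpha$ with $w{\downarrow}_A=w_1{\downarrow}_A$. Suppose that either

- (a) $A$ is the sender of $\alpha$, or
- (b) $\alpha=B{\to}A{:}m$, and the first interaction from $B$ to $A$ in $v$ exists, equals $\alpha$ and is $A$-free.

Then there is $wv'\in L$ such that $\mathrm{fst}_A(v')=\alpha$, and $\mathrm{fst}_X(v')=\mathrm{fst}_X(v)$ for each $X\neq A$ whose first interaction in $v$ is $A$-free.

**Theorem 3.13.** *For every g-language, $\mathsf{acui}(L)$ is equivalent to $\mathsf{cui}_{\mathsf{Fifo}}(L)$. Hence the projection of a wcc language $L$ is correct over FIFO channels if and only if $\mathsf{acui}(L)$.*

*Proof.* Assume $\mathsf{cui}_{\mathsf{Fifo}}(L)$ and the premises of Definition 3.12. Build $x$ by scanning $v$. For each $A$-free $\alpha_i$, write $\alpha_i^!$, followed by $\alpha_i^?$ if the receiver is not in $D_{i-1}$.

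A participant performs its actions of $v$ until it enters a set $D_i$, and none from then on. So $x\sqsubseteq v$ and $A$ is idle in $x$. Every $X\neq A$ whose first interaction is $A$-free is active in $x$.

The sets $D_i$ increase. On each channel, therefore, the outputs in $x$ are an initial segment of those in $v$, and the inputs match an initial segment of these outputs. Thus $x\in\mathsf{Fifo}$, and in case (b) the interaction $\alpha$ is at the head of its queue after $x$. In both cases $x\cdot\alpha{\downarrow}_A$ is a continuation of $w$. By Theorem 3.7(1) some $v'$ covers it, and this $v'$ has the required first interactions.

Conversely, assume $\mathsf{acui}(L)$ and let $(w,v,x,e)$ be a legal test. Write $e=\alpha{\downarrow}_A$, where $A$ is idle in $x$. Legality gives $w_1\alpha\in L$ with $w_1{\downarrow}_A=w{\downarrow}_A$.

We claim that no $X\in D_i$ performs in $x$ its action of any $\alpha_j$ with $j>i$. This holds for $i=0$. Suppose $X$ enters at step $i$. By induction, the output of $\alpha_i$ is absent from $x$. By (N1) and Fact 2.4, its input is absent too, and hence so are all later actions of $X$. This proves the claim.

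It follows that every occurrence in $v$ whose transmission has an event in $x$ is $A$-free. In particular, each participant active in $x$ has an $A$-free first interaction in $v$. If $e$ is an input, then $\alpha^!$ is the first output on its channel in $x$, so (b) holds. Otherwise (a) holds. The word $v'$ given by $\mathsf{acui}(L)$ therefore agrees with the front of $xe$, and Fact 3.3 concludes the proof. ∎

## 4. Communication Properties by Construction

Correctness says that an execution is compatible with a specified word. We now ask that the network also lets the participants complete it. This is the prefix-closed counterpart of safe realisability [AEY03].

**Definition 4.1 (Safety).** $L{\downarrow}$ is *safe over $N$* if each execution $x$ extends to an execution $xy$ with $xy\approx w$ for some $w\in L$.

Safety implies correctness, and it guarantees that all messages in transit can be received.

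**Theorem 4.2.** *Let $N$ be a buffer network in which each buffer is an unbounded bag or serves a single sender. Then $L{\downarrow}$ is safe over $N$ if and only if it is correct over $N$.*

This covers $\mathsf{Sync}$, $\mathsf{Fifo}$, $\mathsf{Senderbox}$ and $\mathsf{Bag}$, as well as point-to-point channels of arbitrary capacities.

*Proof.* Let $x$ be an execution with $x\sqsubseteq w=\alpha_1\cdots\alpha_k\in L$. For $i=1,\dots,k$, append the events of the occurrence $\alpha_i$ that are still missing. At step $i$ all earlier transmissions are finished. So each appended action is the next action of its subject in $w$, and the word stays below $w$ for $\sqsubseteq$.

It remains to see that the network allows these events. This is clear for handshakes and unbounded bags. Consider a buffer that serves only the sender of $\alpha_i$. If the output is missing, everything this participant has sent has been received, so the buffer is empty. Once the output is present and the input is missing, its copy is the oldest in the buffer, so the input is possible. ∎

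Shared queues behave differently, as noted in [DLU25b, LW26]. The prefixes of $A{\to}C{:}m\cdot B{\to}C{:}m$ project to a system that is correct over every network. Over $\mathsf{Mailbox}$, however, $C$ is stuck if $B$ sends first. One more condition on tests excludes this.

**Definition 4.3 (Readiness).** $L$ is *$N$-ready* if, for each test $(w,v,x,AB?m)$, legal or not, there is $wv'\in L$ such that the first input in $v'{\downarrow}_B$ is $AB?m$.

**Theorem 4.4.** *Let $N$ be $\mathsf{Mailbox}$ or $\mathsf{Monobox}$, and let $L$ be wcc. Then $L{\downarrow}$ is safe over $N$ if and only if $\mathsf{cui}_N(L)$ holds and $L$ is $N$-ready.*

*Proof.* Assume safety. Theorem 3.7 gives $\mathsf{cui}_N(L)$. For a test $(w,v,x,AB?m)$, extend the execution $\hat wx$ to $\hat wxy\approx z\in L$. By Lemma 3.6 there is $wv'\in L$ with $v'\approx xy$. After $\hat wx$, the only queue that $B$ reads has $A{\to}B{:}m$ at its head. This message is received in $y$, and it is necessarily the first that $B$ receives there. As $B$ is idle in $x$, readiness follows.

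For the converse, assume both conditions. Then $L{\downarrow}$ is correct.

*Claim.* If $\alpha=A{\to}B{:}m$ is at the head of a queue after an execution $x$, then $xs\alpha^?$ is an execution for some word $s$ of outputs of $B$.

Take $z\in L$ with $x\sqsubseteq z$, and write $z=wv$ with $w{\downarrow}_B=x{\downarrow}_B$. Erase from $x\alpha^?$ the transmissions whose names occur in $w$. The last event survives, because $w$ has as many occurrences of $\alpha$ as $x$ has of $\alpha^?$. We obtain $x'\alpha^?\in N$, where $x'\sqsubseteq v$ and $B$ is idle in $x'$. Readiness for the test $(w,v,x',\alpha^?)$ gives a word $s$ of outputs with $x{\downarrow}_B\cdot s\alpha^?\in L{\downarrow}_B$. Outputs are always possible and do not displace a head. This proves the claim.

Starting from any execution, apply the claim in rounds as long as some queue is nonempty. We show that this stops. Call the transmissions started in a round the *children* of the one received in that round. There are finitely many pending transmissions at the start, and each transmission has finitely many children. If the process did not stop, König's lemma would give $t_0,t_1,\dots$ with each $t_{k+1}$ a child of $t_k$.

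Two of them, $t_i$ and $t_j$ with $i<j$, have the same sender. Take a word $z\in L$ covering the execution reached once $t_{j-1}$ has been received. For $i\leq k<j$, the receiver of $t_k$ sends $t_{k+1}$ before receiving $t_k$. So $t_{k+1}$ precedes $t_k$ in $z$, and thus $t_j$ precedes $t_i$. But their common sender sent $t_i$ first, a contradiction.

We therefore reach an execution $x$ with empty queues. Take $z\in L$ with $x\sqsubseteq z$. Each transmission of $z$ is wholly present in $x$ or wholly absent. Appending $\hat\alpha$ for each absent occurrence $\alpha$, in the order of $z$, gives an execution with the projections of $z$. ∎

Without handshakes, the participants also agree on termination.

**Proposition 4.5.** *Suppose $N$ has no handshakes and $\mathsf{cui}_N(L)$ holds. Let $x$ be a finite settled execution such that each $x{\downarrow}_A$ equals $w_A{\downarrow}_A$ for a finite maximal word $w_A$ of $L$. Then $x\approx z$ for a maximal word $z$ of $L$.*

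*Proof.* Take any finite $z\in L$ with $x\sqsubseteq z$, and suppose $x\not\approx z$. Let $\alpha$ be the first occurrence in $z$ that is absent from $x$, and let $A$ be its sender. Then $x{\downarrow}_A\cdot\alpha^!\in L{\downarrow}_A$, so $\alpha^!$ is a continuation of $w_A$. It is covered, which contradicts the maximality of $w_A$. Hence $x\approx z$. The same holds for every finite extension of $z$ in $L$, so $z$ is maximal. ∎

## 5. Deciding Correctness for Choreography Automata

A *choreography automaton* (c-automaton) is a deterministic finite automaton over interactions in which all states accept. Its finite and infinite paths from the initial state spell a g-language. Below, $L$ is the language of a c-automaton with state set $Q$ and $n$ participants.

Axiom (N3) lets us shorten tests without knowing anything else about the network.

**Lemma 5.1 (Short tests).** *For each test $(w,v,x,e)$ there is a test $(w',v',x',e)$ such that:*

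- *$|w'v'|<(n+3)(|Q|^3+1)$;*
- *$w$ and $w'$ lead to the same state, and $x$ and $x'$ have the same front;*
- *the new test is legal if the original one is.*

*Proof.* Suppose $z=wv$ violates the length bound. We shorten it while keeping the other properties, and the lemma follows by iteration.

Mark in $v$ the first interaction of each participant. Also mark the transmission of $v$, if any, with the name that $e$ has in $xe$. These at most $n+1$ marks, together with the boundary between $w$ and $v$, split the unmarked letters of $z$ into at most $n+3$ segments. One segment has at least $|Q|^3$ letters.

Let $z_i$ be the prefix of $z$ of length $i$. If the test is legal, choose for each subject $X$ of $e$ a word $z^X\in L$ with $z^X{\downarrow}_X=(wxe){\downarrow}_X$. Put
$$\ell_X(i)=\min\bigl(|z_i{\downarrow}_X|,\ |(wx){\downarrow}_X|\bigr),$$
and let $z^X_i$ be the shortest prefix of $z^X$ whose projection on $X$ has length $\ell_X(i)$.

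Colour $i$ by the state reached by $z_i$ and, in the legal case, by the states reached by the words $z_i^X$. An event has at most two subjects, so there are at most $|Q|^3$ colours. Hence two indices $i<j$ have the same colour, with the letters $i+1,\dots,j$ of $z$ inside the long segment.

Delete these letters. If they lie in $v$, erase from $xe$ the transmissions with the names they have in $v$. We have removed a loop, so $w'v'\in L$ and $w'$ leads to the same state as $w$. By the marking, $e$ survives and the front of $x$ is unchanged. By (N3) and Fact 2.4, $x'e\in N$ and $x'\sqsubseteq v'$.

In the legal case, delete from each $z^X$ the factor between $z_i^X$ and $z_j^X$. This factor is also a loop, so the result is in $L$. Its projection on $X$ has lost the actions at positions $\ell_X(i)+1,\dots,\ell_X(j)$. Since $(wx){\downarrow}_X\preceq z{\downarrow}_X$, these are exactly the actions lost by $(wxe){\downarrow}_X$. So the new test is legal. ∎

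For the lower bounds we assume an unlimited supply of participant and message names.

**Theorem 5.2.** *Let $N$ be a network with membership decidable in polynomial time.*

1. *For c-automata, $\mathsf{cui}_N$ and $N$-readiness are in coNP, and wcc is decidable in polynomial time.*
2. *For c-automata with a wcc language, correctness of the projection over $N$ is coNP-complete. Hardness already holds for acyclic sender-driven automata.*
3. *For the same inputs, safety is coNP-complete if $N$ is as in Theorem 4.2. It is in coNP for $\mathsf{Mailbox}$ and $\mathsf{Monobox}$.*
4. *For the same inputs and fixed $n$, correctness and safety over $\mathsf{Fifo}$ are decidable in polynomial time.*

*Proof.* (1) Whether a legal test violates $\mathsf{cui}_N$ depends only on the state $q$ reached by $w$ and on the front of $xe$. By Lemma 5.1, and since $|x|\leq2|v|$, we may guess a violating test of polynomial size. We check legality by running the automaton with its labels projected on each subject of $e$, as a nondeterministic automaton.

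To look for an opening word, search from $q$ along transitions whose participants are idle in $xe$. Then check whether a reached state has a transition satisfying conditions 2 and 3 of Definition 3.2.

For readiness, guess a short test with $e=AB?m$. Search from $q$, along transitions whose receiver is not $B$, for a state that enables $A{\to}B{:}m$.

For wcc, add a rejecting sink. For each reachable transition $q\xrightarrow{\alpha}q'$ of the original automaton, run two copies from $(q,q')$. First read letters independent of $\alpha$ in both copies, then $\alpha$ in the first copy only, then arbitrary letters in both. The property fails exactly when the last phase can reach a pair in which only the second state is the sink.

(2) Membership follows from (1) and Theorem 3.7. For hardness we adapt the idea of encoding an assignment by blocked participants [LSWZ25], so that one reduction works for all networks.

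Take a CNF formula with variables $p_1,\dots,p_h$ and nonempty clauses $C_1,\dots,C_k$. The participants are $G$, $R$, $A$ and the literals. Let $L$ be the prefix closure of the word $z_0=G{\to}R{:}r\cdot G{\to}A{:}m$ and of the words
$$
\begin{aligned}
z(K,J)={}&G{\to}R{:}l\cdot R{\to}A{:}m\\
&\cdot\prod_{i=1}^h\bigl(G{\to}K_i{:}b\cdot K_i{\to}G{:}b\cdot K_i{\to}A{:}m\cdot A{\to}K_i{:}m\bigr)\\
&\cdot\prod_{j=1}^k\bigl(G{\to}J_j{:}c\cdot J_j{\to}G{:}c\bigr)\cdot G{\to}A{:}m,
\end{aligned}
$$
where $K_i\in\{p_i,\neg p_i\}$ and $J_j\in C_j$. An acyclic c-automaton of polynomial size accepts $L$, and $G$ is the sender at every branching state. The local behaviour of a literal $X$ is an optional *block* $GX?b\cdot XG!b\cdot XA!m\cdot AX?m$, followed by *rounds* $GX?c\cdot XG!c$.

Suppose the formula is satisfiable. Under a satisfying assignment, choose the $K_i$ false and the $J_j$ true. Let $u$ be $z(K,J)$ with all interactions involving $A$ removed, except the last. Then $u{\downarrow}_A=z_0{\downarrow}_A$. No $J_j$ is a $K_i$, so $u{\downarrow}_X\preceq z(K,J){\downarrow}_X$ for all $X\neq A$. Thus $\hat u$ is an execution. It is not covered: the first action of $G$ excludes $z_0$, and that of $A$ excludes every other maximal word.

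Now suppose the formula is unsatisfiable, and let $x$ be an execution. We use (N1) repeatedly. If $G$ has not sent $l$, then the literals are idle and $R$ has sent nothing, so $x\sqsubseteq z_0$. Otherwise choose $z=z(K,J)$ with $x{\downarrow}_G\preceq z{\downarrow}_G$. We check the other participants.

- $R$ cannot have received $r$, so it follows $z$.
- A literal other than the $K_i$ cannot start a block. A literal $K_i$ cannot start with a round, because $G$ sends $c$ only after receiving $b$ from it. No literal starts more rounds than $G$ requests. So all literals follow $z$.
- If $A$ starts with $RA?m$, it hears only from literals that have received $b$, so it follows $z$. If $A$ is idle, there is nothing to check.

The remaining case is $x{\downarrow}_A=GA?m$. Then $G$ has finished, so each $J_j$ has answered a round. As $A$ has sent nothing, no $K_i$ has finished its block. Hence no $J_j$ is a $K_i$, and making every $K_i$ false satisfies the formula. This is a contradiction, so $x\sqsubseteq z$.

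(3) This follows from (1), (2) and Theorems 4.2 and 4.4.

(4) By Theorems 3.13 and 4.2, it suffices to check $\mathsf{acui}(L)$. For each $A$, search the product of two copies of the automaton, synchronised on the interactions that involve $A$. This finds all pairs $(q,\alpha)$ for which some $w$ leading to $q$ and some $w_1\alpha\in L$ satisfy $w{\downarrow}_A=w_1{\downarrow}_A$.

From $q$, explore the words $v$ while recording the current state, the set $D_i$, the first interaction of each participant, and the first interaction on the channel of $\alpha$. Record also which of these interactions are $A$-free. For fixed $n$ there are polynomially many records. They determine all instances of the premises of Definition 3.12 and all possible tuples $(\mathrm{fst}_X(v'))_X$, which we then compare. ∎

Some hypothesis such as wcc is needed for decidability. The following is a prefix-closed variant of the undecidability results in [Loh03, LS26].

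**Proposition 5.3.** *Over every network, correctness of the projection is undecidable for arbitrary c-automata with four participants.*

*Proof.* Let $K$ be a regular language over $\Sigma_1\uplus\Sigma_2$. Universality of rational relations is undecidable [FR68]. That is, one cannot decide whether every $(u_1,u_2)\in\Sigma_1^*\times\Sigma_2^*$ is the pair of restrictions of a word of $K$. We may assume that $K$ restricts onto each $\Sigma_i^*$, since this necessary condition is decidable.

Take fresh letters $\#_1,\#_2$. Encode $a\in\Sigma_1\cup\{\#_1\}$ by $A{\to}B{:}a\cdot B{\to}A{:}a$, and encode $\Sigma_2\cup\{\#_2\}$ likewise with $C$ and $D$. Take a c-automaton for the prefixes of the encodings of $K\#_1\#_2$.

By (N1), the two participants of each pair alternate. So each execution is below the encoding $u$ of some $u_1\#_1u_2\#_2$. Conversely, each such $\hat u$ is an execution. It is covered exactly when $(u_1,u_2)$ comes from a word of $K$. ∎

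## 6. Related Work

Our setting and the synchronous characterisation come from [BLT23]. Theorems 3.7 and 3.13 answer the question on asynchrony raised in the conclusions of that paper.

Alur, Etessami and Yannakakis [AEY03] characterise safe realisability of sets of message sequence charts by closure conditions. They test finite sets by comparing charts in pairs. The premise of our tests, one scenario followed by an event borrowed from another, goes back to them. Their conditions require a chart that contains the whole resulting execution. Theorem 3.7 shows that, for interaction languages, one step compatible with its front is enough. This is what makes Lemma 5.1 applicable to specifications with loops. Lohrey [Loh03] proves that safe realisability of high-level charts is undecidable in general, EXPSPACE-complete for bounded ones, and PSPACE-complete for commutation-closed ones.

The closest results are those of Li, Stutz, Wies and Zufferey [LSWZ23, LSWZ25], which build on [MMSZ21]. Their coherence conditions characterise FIFO implementability, also for infinite-state protocols, and give coNP-completeness for finite ones. Li and Wies [LW26] treat the network axiomatically and cover the five architectures tabulated in Example 2.6. All these results assume sender-driven choice, which excludes Example 3.8 and any choice between independent interactions. Our characterisation makes no such assumption, and our upper bounds hold for the strictly larger wcc class. Safety and Proposition 4.5 are our counterparts of their deadlock-freedom and of their fidelity for terminated runs.

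Di Giusto, Lozes and Urso [DLU25a, DLU25b] allow unrestricted choice when a complement of the specification is supplied. They reduce asynchronous realisability to synchronous realisability together with properties of the projected system. The bounds in [DLU25b] are PSPACE for rendezvous and EXPSPACE for FIFO, bag and causal communication. Li and Stutz [LS26] decide the synchronous problem for further classes, including unambiguous protocols in EXPTIME. These works admit arbitrary accepting states, so their decision problems differ from the prefix-closed one solved here.

Recent type systems for asynchronous mixed choice [BD26, BHVT26] guarantee communication properties for well-typed sessions. Our conditions concern global languages directly, and they are necessary as well as sufficient.

## 7. Concluding Remarks

We have extended the characterisation of correctness by closure under unknown information from rendezvous to all networks satisfying (N1)–(N3). Erasing a transmission is the key step twice. It reduces whole executions to their fronts, and it shortens counterexamples to polynomial size. As a result, mixed choice does not raise the complexity of correctness on wcc automata above that of the sender-driven case.

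**Future work.** We have not treated specifications with arbitrary accepting states. It would also be useful to have explicit forms of the closure property, like Definition 3.12, for other networks. Finally, Theorem 5.2 and Proposition 5.3 leave room between the wcc automata and arbitrary ones, and we do not know how far the coNP bound extends.
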